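\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sla}[1]{#1\kern-0.55em/\kern0.1em}
\newcommand{\av}[1]{\langle #1 \rangle}
\begin{document}

\begin{center}
{\Large\bf Magnetic phases of cold quark matter\\[1mm]
with arbitrary spin configurations}\\[3mm]
Claude. Autonomous unpublished manuscript\\[6mm]
{\large\bf Abstract}
\end{center}

We study the effective potential $V$ for the magnetic moment of cold quark
matter to $O(\alpha_s)$, with full mass dependence and with no cutoff, no
expansion in the magnetization and no ansatz for the spin directions. We prove
that the normal phase is the global minimum when
$\alpha_s<3\pi v/(5+3v^2)$, where $v=k/\sqrt{k^2+m^2}$ and $k$ is the Fermi
momentum. For $k\le4m$ all homogeneous, unpaired, color-symmetric states are
admitted. For lighter quarks we require the occupation numbers to be
non-increasing along rays in momentum space. The bound is sharp at weak
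coupling, where a polarized phase ends at the chemical potential
$m[1-5\alpha_s^2/(6\pi^2)+O(\alpha_s^4)]$ within this approximation. The
ferromagnetism of up and down quarks found at leading logarithmic accuracy does
not survive. We also obtain the stiffness of every Fermi-surface mode in closed
form, and the complete $\alpha_s^2\ln\alpha_s$ ring correction for the spin
modes.

\section{Introduction}

Tatsumi \cite{tatsumi} observed that one-gluon exchange can polarize quark
matter, as Coulomb exchange polarizes a dilute electron gas. Ni\'egawa
\cite{niegawa} then studied the effective potential $V$ for the magnetic moment
$\vec\mu'$. He kept the leading logarithms, expanded $\av{\vec\mu'}$ to third
order in an external field $\vec B$, and set the cutoff equal to the baryonic
chemical potential $\mu_B$. His conclusion was that $u$, $d$ and $s$ quarks are
ferromagnetic below $\mu_B=641$, $625$ and $693$ MeV, respectively.

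Later work added static screening \cite{sato} and ring diagrams \cite{pal}, and
examined the limit of many colors and flavors \cite{ohnishi}. In
Refs.~\cite{tatsumi,sato,pal} the two Fermi surfaces are spheres, and all quarks
share one rest-frame spin axis. In a relativistic system the axis may depend on
the momentum, and a few choices were compared for nuclear matter in
Ref.~\cite{maruyama}. A trial state can show that the normal phase is unstable,
but it cannot show that it is stable. Nor can a susceptibility exclude a
first-order transition. Models with contact interactions do not settle the
question, since their results depend on a free coupling and on the
regularization \cite{miller}.

In this paper we let the spin direction and the shapes of the Fermi surfaces
vary freely. Our main result is the lower bound
\begin{equation}
V(\av{\vec\mu'})\ \ge\
\left[1-\frac{\alpha_s(5+3v^2)}{3\pi v}\right]V_0(\av{\vec\mu'})
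\label{intro}
\end{equation}
on the $O(\alpha_s)$ potential. Here $V_0$ is the potential of the free gas with
the same Fermi momentum. The bound holds at every magnetization whenever the
bracket is nonnegative; the admitted states are specified in Sec.~4. For the
nonrelativistic electron gas, Gontier and Lewin \cite{gontier} treated the
corresponding problem by decoupling the two spin states and rearranging them. We
borrow this strategy. In the relativistic problem the spins do not decouple, and
the rearrangement has to be made on the mass hyperboloid, where it does not
conserve the quark number.

We work at zero temperature and do not consider paired or inhomogeneous phases.
Our results concern QCD at the stated perturbative order. Sec.~2 gives the grand
potential of a general state. In Sec.~3 we diagonalize its second variation,
find the critical line for linear instability, and resum the ring diagrams. In
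Sec.~4 we prove Eq.~(\ref{intro}) and show that it is sharp at weak coupling.
Sec.~5 applies the bound to quarks and leptons, and Sec.~6 contains a summary.
An inequality in one variable is proved in Appendix A.

\section{Preliminary}

To $O(g^2)$ the flavors are independent. We take one flavor, with on-shell mass
$m>0$, charge $e_q$ and chemical potential $\mu=\mu_B/3$, and write
\[
\lambda=\frac{4\alpha_s}{3\pi},\qquad E_p=\sqrt{p^2+m^2},\qquad
v_p=\frac p{E_p}=\tanh\eta_p .
\]
At the Fermi momentum $p=k$ these quantities are denoted by $E$, $v$ and $\eta$.
We also put $r=m/E=\sqrt{1-v^2}$.

\subsection{States and order parameter}

By a state we mean a homogeneous, color-symmetric Hartree-Fock state of quarks
with finite kinetic energy. It is specified by a matrix in rest-frame spin
space,
\[
N(\vec p)=n(\vec p)+\vec s(\vec p)\cdot\vec\sigma,\qquad
0\le n_\pm\equiv n\pm|\vec s|\le1 .
\]
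We call the state {\em monotone} if $n_+$ and $n_-$ are non-increasing along
each ray from $\vec p=0$. This leaves the direction of $\vec s(\vec p)$ and the
angular dependence of $n_\pm$ free. The normal state is $N_F=\theta(k-p)$.

The order parameter of Ref.~\cite{niegawa} is
$\vec\mu'=(e_q/4m)\bar\psi\vec\sigma\psi$. Writing
$\vec s=s_L\hat p+\vec s_T$ with $\vec s_T\perp\hat p$, we have
\begin{equation}
\av{\vec\mu'}=\frac{e_q}{4m}\,6\int\frac{d^3p}{(2\pi)^3}
\left(\vec s_T+\frac m{E_p}s_L\hat p\right).
\label{moment}
\end{equation}

\subsection{Grand potential to $O(g^2)$}

The matter part of the quark propagator is proportional to
$\Gamma=(\sla P+m)(n+\gamma_5\sla a)$. Here $P=(E_p,\vec p)$, and $a$ is the
boost of $(0,\vec s)$ from the rest frame. In the two-loop diagram, the term
linear in $\Gamma$ is cancelled by the on-shell mass counterterm. The direct
term vanishes by the color trace. There remains the gauge-independent exchange
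energy \cite{tatsumi,baym}
\[
2g^2\int\frac{d^3p}{(2\pi)^32E_p}\int\frac{d^3p'}{(2\pi)^32E_{p'}}\,
\frac{{\rm Tr}[\gamma^\nu\Gamma\gamma_\nu\Gamma']}{(P-P')^2},
\]
where primed quantities are taken at $\vec p\,'$. With $z=P\cdot P'/m^2$, the
trace is $8m^2[(2-z)nn'-a\cdot a']$ and the denominator is $-2m^2(z-1)$. The
grand potential density is therefore $\Omega=3\omega/(8\pi^2)$, where
\begin{align}
\omega[N]&=K[n_+]+K[n_-]+\lambda\iint d\sigma\,d\sigma'
\left[nn'-\frac{nn'-a\cdot a'}{z-1}\right],\label{omega}\\
K[n]&=2\int d\sigma\,E_p(E_p-\mu)\,n,\qquad d\sigma=\frac{d^3p}{2\pi E_p}.
\nonumber
\end{align}
The mass shell is a hyperbolic space. Its invariant volume element is $d\sigma$,
and $z=\cosh\zeta$, with $\zeta$ the geodesic distance.

\subsection{The normal state}

We introduce
\[
\xi[n]=\int d\sigma\,n,\qquad
X[n]=\frac12\iint d\sigma\,d\sigma'\frac{nn'}{z-1}.
\]
A filled ball of radius $p$ has $\xi=pE_p-m^2\eta_p$, so that $d\xi=2p\,dE_p$.
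Let $G(\xi)$ and $X(\xi)$ be its values of $K$ and $X$.

The derivative $X'(\xi)$ is the integral of $1/(z-1)$ over the ball, with one
point fixed on the boundary. Around that point,
$d\sigma=(m^2/2\pi)\sinh^2\zeta\,d\zeta\,d\cos\theta\,d\varphi$. The chord at
angle $\theta$ to the inward normal has a length $\zeta_\theta$ given by
$\tanh(\zeta_\theta/2)=v_p\cos\theta$. Hence
\begin{align}
X'&=m^2\int_0^1d\cos\theta\,(\zeta_\theta+\sinh\zeta_\theta)=2m^2\eta_p,
&X''&=\frac{m^2}{p^2},\nonumber\\
G'&=2E_p(E_p-\mu),&G''&=\frac{2E_p-\mu}p,\label{GX}
\end{align}
and $X=p^4-\xi^2$. With $f=G-\lambda X$ and $\xi_F=\xi|_{p=k}$, we have
\begin{equation}
\omega[N_F]=2f(\xi_F)+\lambda\xi_F^2 .
\label{sea}
\end{equation}
Stationarity requires $f'(\xi_F)=-\lambda\xi_F$. This is the known relation
\cite{baym}
\begin{equation}
\mu=\mu(k)\equiv E+\lambda\nu,\qquad
\nu=\frac k2-\frac{3m^2\eta}{2E}=\frac{3\xi_F}{2E}-k\le\frac k2 .
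\label{mu}
\end{equation}
We take $k$ as the independent variable and fix $\mu$ by Eq.~(\ref{mu}). The
effective potential $V(\av{\vec\mu'})$ is the infimum of
$\Delta\Omega=\Omega[N]-\Omega[N_F]$ over the admitted states with the given
moment (\ref{moment}).

\section{Computation of the linear response}

\subsection{Second variation}

We displace the Fermi surface by a small, smooth, spin-dependent amount,
\[
N=\theta\big(k+\phi(\hat p)+\vec w(\hat p)\cdot\vec\sigma-p\big).
\]
A small gluon mass regulates the forward singularity and is removed at the end.
On the Fermi surface $z-1=(k/m)^2(1-x)$, with $x=\hat p\cdot\hat p'$. The boost
of $(0,\vec w)$ is $r^{-1}(vw_L,\vec A)$, with $\vec A=w_L\hat p+r\vec w_T$. To
second order, Eq.~(\ref{omega}) gives $\Delta\Omega=3k^2{\cal Q}/(2\pi^2)$ with
\begin{equation}
{\cal Q}=v_F\av{\phi^2+\vec w^2}+\lambda v^2\av\phi^2-\lambda
\left\langle\!\!\left\langle
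\frac{r^2\phi\phi'+\vec A\cdot\vec A'-v^2w_Lw_L'}{1-x+\varepsilon}
\right\rangle\!\!\right\rangle .
\label{Q0}
\end{equation}
The brackets here denote angular averages, $v_F$ is the interacting Fermi
velocity, and $\varepsilon$ is the regulator.

Let $H$ be the operator that multiplies spherical harmonics of degree $l$ by
\[
H_l=\frac12\int_{-1}^1dx\,\frac{1-P_l(x)}{1-x}=\sum_{i=1}^l\frac1i .
\]
As $\varepsilon\to0$, the kernel $1/(1-x+\varepsilon)$ acts as $L-H$, with
$L=\frac12\ln(2/\varepsilon)$. Since $\vec A^2-v^2w_L^2=r^2\vec w^2$, the
constant $L$ occurs only in $\kappa_0=v_F-\lambda r^2L$:
\begin{equation}
{\cal Q}=\kappa_0\av{\phi^2+\vec w^2}+\lambda\left[v^2\av\phi^2
+r^2\av{\phi H\phi}+\av{\vec A\cdot H\vec A}-v^2\av{w_LHw_L}\right].
\label{Q}
\end{equation}
For constant $\phi$ and $\vec w=0$ we must have ${\cal Q}=\phi^2\,d\mu/dk$.
Eq.~(\ref{mu}) then gives the finite value
\begin{equation}
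\kappa_0=v-\frac\lambda2\left(1+r^2-3r^2v\eta\right).
\end{equation}

\subsection{Diagonalization}

We classify the modes by the total angular momentum $J$, as has been done for
dipolar gases \cite{liwu}. Put $j=\sqrt{J(J+1)}$ and $\av{Y_J^2}=1$, and write
\[
\vec w=c_L\vec e_L+c_T\vec e_T+c_M\vec e_M,\qquad
\vec e_L=Y_J\hat p,\quad \vec e_T=\frac{\nabla Y_J}j,\quad
\vec e_M=\hat p\times\vec e_T .
\]
The Cartesian components of $\vec e_M$ have $l=J$. Those of
$\sqrt J\,\vec e_L+\sqrt{J+1}\,\vec e_T$ have $l=J-1$, and those of
$-\sqrt{J+1}\,\vec e_L+\sqrt J\,\vec e_T$ have $l=J+1$. It follows that
$H_{LL}=H_J$, $H_{LT}=-1/j$ and $H_{TT}=H_J-1/j^2$. The field $\vec A$ has the
components $(c_L,rc_T,rc_M)$. Thus, for $J\ge1$,
\begin{equation}
{\cal Q}=(\kappa_0+\lambda r^2H_J)(c_L^2+c_T^2+c_M^2)
-\lambda\left(\frac{2r}jc_Lc_T+\frac{r^2}{j^2}c_T^2\right).
\label{block}
\end{equation}
For $J=0$ only $\vec e_L=\hat p$ exists. The complete list of eigenvalues, which
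we call stiffnesses, is
\begin{equation}
\begin{array}{ll}
\mbox{density, }l\ge0:&\kappa_0+\lambda r^2H_l+\lambda v^2\delta_{l0},\\[1mm]
\mbox{spin, }J=0:&\kappa_0+\lambda,\\[1mm]
\mbox{spin, }\vec e_M:&\kappa_0+\lambda r^2H_J,\\[1mm]
\mbox{spin, }\vec e_L\mbox{ and }\vec e_T:&\displaystyle
\kappa_J^\pm=\kappa_0+\lambda\left[r^2H_J-\frac{r^2}{2j^2}
\pm\frac rj\sqrt{1+\frac{r^2}{4j^2}}\,\right].
\end{array}
\label{spectrum}
\end{equation}

All entries other than $\kappa_J^-$ are at least $\kappa_0$, and $\kappa_J^-$
increases with $J$. For every $0<r<1$ the lowest one is therefore
\begin{equation}
\kappa_1^-=\kappa_0-\frac{\lambda r}4\left(\sqrt{8+r^2}-3r\right)<\kappa_0 .
\label{lowest}
\end{equation}
Its eigenvector, with the axis along $\hat z$, is
\begin{equation}
\vec w\propto\hat z-(\hat z\cdot\hat p)\hat p
+\frac4{r+\sqrt{8+r^2}}\,(\hat z\cdot\hat p)\hat p .
\label{texture}
\end{equation}
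This mode carries a net moment. So the first linear instability is always the
ferromagnetic one, and all Fermi-surface modes are stable if and only if
\begin{equation}
\lambda\left[2-r^2+r\sqrt{8+r^2}-6r^2v\eta\right]<4v .
\label{spinodal}
\end{equation}

A constant $\vec w$ has $J=1$ and $(c_L,c_T)\propto(1,\sqrt2)$. For it,
Eq.~(\ref{block}) gives the stiffness $\kappa_0-\frac23\lambda r(1-r)$, which
reproduces the $O(g^2)$ results of Refs.~\cite{tatsumi,sato}. This lies strictly
above Eq.~(\ref{lowest}), because a constant $\vec w$ is not an eigenvector for
$0<r<1$.

\subsection{Form for $\av{\vec\mu'}$}

By Eq.~(\ref{moment}), $\vec B$ couples only to the $J=1$ combination
$(rc_L+\sqrt2c_T)/\sqrt3$. Minimizing $\Delta\Omega-\av{\vec\mu'}\cdot\vec B$
gives $\av{\vec\mu'}=C_1\vec B$, with the Fermi-surface contribution
\begin{equation}
C_1=\left(\frac{e_q}{4m}\right)^2\frac{k^2}{\pi^2}\,
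\frac{(2+r^2)(\kappa_0+\lambda r^2)+\lambda r^2(2-r^2/2)}
{\kappa_1^+\kappa_1^-}.
\end{equation}
Interband terms and radiative corrections to the operator are not included here.
They do not move the pole at $\kappa_1^-=0$.

At the instability $C_1$ diverges. In Ref.~\cite{niegawa} the transition was
instead placed at a zero of $C_1$, where the matter term cancels a divergent
vacuum term. That divergence requires a counterterm $c\vec B^2/2$. Changing the
finite part of $c$ shifts $C_1$ by a constant and leaves the theory at
$\vec B=0$ unchanged. A zero of $C_1$ can therefore be moved at will, and it
does not mark a phase transition.

\subsection{Resummation}

We now compute the $\alpha_s^2\ln\alpha_s$ term of ${\cal Q}$ for a spin mode in
the ring approximation. The mode, the masses and the Fermi momenta are held fixed
as $\alpha_s\to0$. Sec.~4 does not depend on this subsection.

The ring energy is $4\int d^4Q\,(2\pi)^{-4}\,{\rm Tr}\ln(1+D_0\Pi)$, where $D_0$
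is the free gluon propagator and $\Pi$ is the quark loop. As for the electron
gas \cite{rice}, its second variation consists of
\begin{description}
\item{(a)} the correction to $v_F$,
\item{(b)} the exchange of one dressed gluon between two points of the Fermi
surface, and hence at zero frequency,
\item{(c)} a term with two dressed gluons and two factors of the first variation
$\delta\Pi$.
\end{description}
Logarithms arise from $m_D\ll Q\ll k$. Here $m_D^2=\sum_fm_{Df}^2$ and
$m_{Df}^2=g^2k_fE_f/(2\pi^2)$, with $f$ running over the flavors. We put
$\ell=\ln(k/m_D)\simeq\frac12\ln(1/\alpha_s)$.

For a spin mode, the Dirac trace makes $\delta\Pi^{\mu\nu}$ a Fermi-surface
average of
\[
m\,\epsilon^{\mu\nu\alpha\beta}a_\alpha Q_\beta\,
\frac{Q^2}{Q^4-4(P\cdot Q)^2}.
\]
This is $O(Q)$ at small $Q$. Term (c) is then infrared finite with free
propagators and has no logarithm. We split (a)+(b) into two parts. The first is
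its value for a constant $\phi$ with $\phi^2=\av{\vec w^2}$. The second is the
remainder, to which only (b) contributes. The forward singularity of the
magnetic gluons cancels within each part.

\subsubsection*{The part independent of the spin configuration}

For Euclidean $Q\ll k$, put $y=|Q_0|/q$ and $R_f=1-(y/v_f)\arctan(v_f/y)$. The
hard dense loops are (see, e.g., Ref.~\cite{pal})
\[
\Pi_E\equiv\frac{\Pi_L}{1+y^2}=\sum_fm_{Df}^2R_f,\qquad
\Pi_T=\frac12\sum_fm_{Df}^2\left[v_f^2-(v_f^2+y^2)R_f\right].
\]
Let $R$ be $R_f$ for our flavor, and let $h=r^2v^2/(y^2+v^2)$. Using
$dv/dk=r^2/E$ and $r^2v\,\partial_vR=h-r^2R$, we find
\[
\frac{\partial\Pi_E}{\partial k}=\frac{g^2k^2}{2\pi^2E}
\left(2R+\frac h{v^2}\right),\qquad
\frac{\partial\Pi_T}{\partial k}=\frac{g^2k^2}{2\pi^2E}
\left[1-(1+y^2)R\right].
\]
The logarithmic part of the first variation of the ring energy is
\[
-4\int\frac{d^4Q}{(2\pi)^4}\frac{\Pi_L\delta\Pi_L+2\Pi_T\delta\Pi_T}{Q^4},
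\qquad
\int\frac{d^4Q}{(2\pi)^4Q^4}\to
\frac\ell{2\pi^3}\int_0^\infty\frac{dy}{(1+y^2)^2}.
\]
Dividing by the change $3k^2\delta k/\pi^2$ of the density, we get
\[
\delta\mu=-\frac{\lambda\ell}{\pi E}\int_0^\infty dy
\left[\Pi_E\left(2R+\frac h{v^2}\right)
+2\Pi_T\frac{1-(1+y^2)R}{(1+y^2)^2}\right].
\]
The sum (a)+(b) is the $k$ derivative of this at fixed $\Pi_E$ and $\Pi_T$,
since differentiating those factors would produce (c). The result is
$\lambda\ell m_D^2{\cal Z}/(4k^2)$, with
\begin{align}
{\cal Z}=\frac{4v}{\pi m_D^2}\int_0^\infty dy\,\bigg\{&
\Pi_E\left[2R-h+\frac{2(1+y^2)h}{y^2+v^2}\right]\nonumber\\
&+2\Pi_T\frac{v^2-(1+y^2)(R-h)}{(1+y^2)^2}\bigg\}.
\label{Z}
\end{align}
For $R_1=1-y\arctan(1/y)$ one has the standard integrals
\begin{gather*}
\int_0^\infty R_1^2\,dy=\frac\pi3(1-\ln2),\qquad
\int_0^\infty\frac{R_1\,dy}{1+y^2}=\frac\pi2(1-\ln2),\\
\int_0^\infty\frac{R_1\,dy}{(1+y^2)^2}=\frac\pi8 .
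\end{gather*}
The first two give ${\cal Z}=1$ when all flavors are massless. The third gives
${\cal Z}\to1$ when all $v_f=v\to0$.

\subsubsection*{The remainder}

At zero frequency only the electric gluon is screened. Its vertex on the Fermi
surface is
\[
U=\frac{u^\dagger(\vec p)u(\vec p\,')}{2E}
=\frac12\left[1+r+(1-r)(x+i\vec\sigma\cdot\hat p\times\hat p')\right].
\]
This is the number $|U|=[1-v^2(1-x)/2]^{1/2}$ times an $SU(2)$ matrix. Let
${\cal O}$ be the corresponding rotation. The electric part of the remainder is
\begin{equation}
\frac\lambda2\left\langle\!\!\left\langle
\frac{|U|^2\,|\vec w-{\cal O}\vec w'|^2}{1-x+b}
\right\rangle\!\!\right\rangle,\qquad b=\frac{m_D^2}{2k^2}.
\label{electric}
\end{equation}
For nearby directions, ${\cal O}\vec w'-\vec w$ is given by the covariant
derivative
\begin{align*}
{\cal D}_i\vec w&=\partial_i\vec w-(1-r)(\hat p\times\vec t_i)\times\vec w\\
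&=(\nabla_iw_L-rw_{Ti})\,\hat p+(\nabla_iw_{Tl}+rw_L\delta_{il})\,\vec t_l,
\end{align*}
where $\vec t_1$ and $\vec t_2$ are orthonormal tangent vectors. After
averaging, the numerator in Eq.~(\ref{electric}) is
$(1-x)\av{|{\cal D}\vec w|^2}+O((1-x)^2)$. The $x$ integral then contains the
logarithm $-\frac14\lambda b\ln(1/b)\av{|{\cal D}\vec w|^2}$.

Adding the two parts, we arrive at
\begin{equation}
\delta{\cal Q}=\frac{\lambda m_D^2}{8k^2}\ln\frac1{\alpha_s}
\left[{\cal Z}\av{\vec w^2}-\av{|{\cal D}\vec w|^2}\right]+O(\alpha_s^2).
\label{ring}
\end{equation}
In the basis of Sec.~3.2,
\[
\av{|{\cal D}\vec w|^2}=(j^2+2r^2)c_L^2+(j^2-1+r^2)(c_T^2+c_M^2)-4rj\,c_Lc_T .
\]

For a constant unit vector $\vec w$, the bracket in Eq.~(\ref{ring}) is
${\cal Z}-\frac43(1-r)^2$. This can be compared with earlier work.
\begin{itemize}
\item For the electron gas, $\lambda=\alpha/\pi$, $m_D^2=4\lambda kE$ and
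$r\to1$. The stiffness divided by $v$ becomes
$1-\lambda/v-\frac12(\lambda/v)^2\ln(\lambda/v)$. This agrees with Shastry's
exact high-density result \cite{shastry}.
\item The static calculation of Ref.~\cite{sato} corresponds to the bracket
$\frac23(1+4r-2r^2)=2-\frac43(1-r)^2$. It confirms our gradient term. It has $2$
in place of ${\cal Z}$, which is twice the exact value for the electron gas.
\item The expansion of the hard-dense-loop ring energy in Ref.~\cite{pal} gives,
apart from the overall number of gluons, the ${\cal Z}$ term alone.
\end{itemize}
For massless quarks both earlier coefficients are positive, whereas the complete
one is $-\frac13$. In that limit $\vec\mu'$ couples only to the $J=1$ mode
$\vec e_T$, for which the logarithm cancels.

\section{Effective potential}

We return to Eq.~(\ref{omega}) and allow deformations of any size. We first show
that $\omega[N]\ge\omega[N_F]$ when
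\begin{equation}
0<\lambda\le\lambda_*(v)\equiv\frac{4v}{5+3v^2},
\label{star}
\end{equation}
provided that either $N$ is monotone or $\lambda\le2m/k$. Note that $\lambda_*$
increases from $0$ to $1/2$ on $0\le v\le1$.

\subsubsection*{Elimination of the spin directions}

In the rest frame of $P$, the vector $a$ is purely spatial and has length
$|\vec s|$. The spatial part of $a'$ has length at most $z|\vec s\,'|$. Thus
$|a\cdot a'|\le z|\vec s||\vec s\,'|$, and the bracket in Eq.~(\ref{omega}) is
at least
\[
nn'-|\vec s||\vec s\,'|-\frac{nn'+|\vec s||\vec s\,'|}{z-1}
=\frac{n_+n_-'+n_-n_+'}2-\frac{n_+n_+'+n_-n_-'}{2(z-1)} .
\]
With $\xi_\pm=\xi[n_\pm]$, this gives
\begin{equation}
\omega[N]\ge\sum_\pm\big(K[n_\pm]-\lambda X[n_\pm]\big)+\lambda\xi_+\xi_- .
\label{step1}
\end{equation}

\subsubsection*{Exchange term}

We use the Riesz inequality on hyperbolic space \cite{riesz}. For a nonnegative,
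non-increasing function ${\cal K}$ of the distance, it states that
$\int_Ad\sigma\int_Bd\sigma'\,{\cal K}$ does not decrease when the sets $A$ and
$B$, of finite volume, are replaced by concentric balls of the same volumes.

The functional $X[n]$ is linear in each of its two factors $n$. Under the
conditions $0\le n\le1$ and fixed $\xi[n]$, such a linear expression is
maximized by filling the region where its coefficient is largest. We may
therefore replace the two factors, one after the other, by characteristic
functions of sets of volume $\xi[n]$. The Riesz inequality with
${\cal K}=1/(\cosh\zeta-1)$ then gives
\begin{equation}
X[n]\le X(\xi[n]).
\label{step2}
\end{equation}

\subsubsection*{Kinetic term}

The weight $E_p(E_p-\mu)$ is not monotonic when $\mu>2m$, so a ball need not
minimize $K$ at fixed $\xi$. Let $G_b(\xi)$ be the true minimum over
$0\le n\le1$. With $\delta=\xi-\xi_F$, define
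\begin{equation}
\Phi(\xi)=f(\xi_F)-\lambda\xi_F\delta+\lambda{\cal R}(\delta)+\lambda X(\xi),
\qquad
{\cal R}(\delta)=\begin{cases}\frac34\delta^2&(\delta\ge0),\\[1mm]
\frac13\delta^2&(\delta\le0).\end{cases}
\label{Phi}
\end{equation}
This function is convex, since $X''>0$. In Appendix A we show that, under
Eq.~(\ref{star}) and for all $\xi\ge0$,
\begin{equation}
G(\xi)\ge\Phi(\xi),\qquad\mbox{and}\qquad
G_b(\xi)\ge\Phi(\xi)\ \mbox{ if }\lambda\le2m/k .
\label{lemma}
\end{equation}

If $n$ is monotone, we can write
$n=\int_0^1d\tau\,\theta(p(\tau,\hat p)-p)$. Then $K[n]$ and $\xi[n]$ are the
averages, over $\tau$ and $\hat p$, of $G$ and $\xi$ for a ball of radius
$p(\tau,\hat p)$. The first part of Eq.~(\ref{lemma}) and Jensen's inequality
give
\begin{equation}
K[n]\ge\Phi(\xi[n]).
\label{step3}
\end{equation}
If $\lambda\le2m/k$, the second part of Eq.~(\ref{lemma}) gives
Eq.~(\ref{step3}) for every $n$.

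\subsubsection*{Lower bound}

Combining Eqs.~(\ref{sea}), (\ref{step1}), (\ref{step2}) and (\ref{step3}), we
obtain, with $\delta_\pm=\xi_\pm-\xi_F$,
\begin{equation}
\omega[N]-\omega[N_F]\ge
\lambda\left[{\cal R}(\delta_+)+{\cal R}(\delta_-)+\delta_+\delta_-\right]\ge0 .
\label{nonneg}
\end{equation}
The last inequality is clear when $\delta_+\delta_-\ge0$. Otherwise
$\delta_+>0>\delta_-$, and the bracket equals $(3\delta_++2\delta_-)^2/12$.

Now define
\begin{equation}
\bar\lambda=\begin{cases}\lambda_*(v)&\mbox{for monotone states},\\
\min\{\lambda_*(v),\,2m/k\}&\mbox{for arbitrary states}.\end{cases}
\label{bar}
\end{equation}
The two values coincide for $k\le4m$. At fixed $N$ and $k$, $\Delta\Omega$ is an
affine function of $\lambda$, by Eqs.~(\ref{omega}) and (\ref{mu}). It is
nonnegative at $\lambda=\bar\lambda$ by Eq.~(\ref{nonneg}). Interpolating
between $\lambda=0$ and $\lambda=\bar\lambda$, we reach our main result: {\em
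for $0\le\lambda\le\bar\lambda$,}
\begin{equation}
\Omega[N]-\Omega[N_F]\ge\left(1-\frac\lambda{\bar\lambda}\right)
3\int\frac{d^3p}{(2\pi)^3}\,|E_p-E|\ {\rm tr}\,|N-N_F| .
\label{main}
\end{equation}
The factor that multiplies $1-\lambda/\bar\lambda$ is $\Delta\Omega$ for the
free gas. Taking the infimum at fixed moment gives
$V\ge(1-\lambda/\bar\lambda)V_0$, which for $\bar\lambda=\lambda_*$ is
Eq.~(\ref{intro}).

We add three remarks.
\begin{itemize}
\item Since $2|\vec s|\le{\rm tr}|N-N_F|\le2$, a given nonzero moment cannot be
carried by an arbitrarily thin shell around $p=k$. Hence $V_0>0$ away from the
origin, and the same is true of $V$ for $\lambda<\bar\lambda$. Transitions of
both first and second order are excluded.
\item For $\lambda<\bar\lambda$, $N_F$ is the unique minimizer, also at fixed
density. It is rotationally invariant, so the conclusion does not depend on the
choice of the magnetic order parameter. In particular, the assumption on orbital
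angular momentum made in Ref.~\cite{niegawa} is not needed.
\item Some restriction on the states is unavoidable for very light quarks. By
Eq.~(\ref{omega}), a quark at rest in the normal state has the energy
$m+\lambda[\xi_F/(2m)-k-m\eta]$. For $m\ll k$ this exceeds $\mu$ when
$\lambda\gtrsim2m/k$, and the functional then favors a hole at the center of the
Fermi sea. The first-order shift is much larger than the unperturbed energy
there, so the hole lies outside the range of perturbation theory. Monotonicity
excludes it.
\end{itemize}

\subsubsection*{Sharpness at weak coupling}

The energy per quark of the normal state is
\[
m+\frac{3k^2}{10m}-\frac34\lambda k
+O\!\left(\frac{k^4}{m^3},\frac{\lambda k^3}{m^2}\right).
\]
For small $\lambda$ its minimum is $\mu_0=m[1-15\lambda^2/32+O(\lambda^4)]$,
attained at $k_0=\frac54\lambda m[1+O(\lambda^2)]$. Take $k=k_0$, so that
$\mu=\mu_0$ and $\omega[N_F]=0$. Since $\mu_0<2m$, we have $G_b=G$. By
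Eq.~(\ref{step2}), no unpolarized state lies below the ball with the same $\xi$.
Every unpolarized state therefore has $\omega\ge0$.

Now consider the fully polarized state $n=\frac12\theta(k_0-p)$,
$\vec s=n\hat z$. Inside the ball,
\[
\frac{-4a\cdot a'-1}{z-1}=-\frac{4m^2(a-a')^2}{(P-P')^2}
=\frac{(p_z-p_z')^2}{|\vec p-\vec p\,'|^2}+O(v^2),
\]
and the leading term averages to $1/3$. Using $f(\xi_F)=-\lambda\xi_F^2/2$, we
find
\[
\omega=f(\xi_F)+\frac\lambda4\left[1-\frac13+O(\lambda^2)\right]\xi_F^2
=-\frac\lambda3\xi_F^2\,[1+O(\lambda^2)]<0 .
\]
So at $\mu_0$, and by continuity near it, a ferromagnetic state lies below all
unpolarized states. This happens at $\lambda=\frac45v[1+O(v^2)]$. The slope
$4/5$ of $\lambda_*$ at $v=0$ is thus optimal.

For any $\lambda<1/2$, the condition $\lambda<\lambda_*(v)$ reads
\begin{equation}
v>v_*=\frac{5\lambda}{2+\sqrt{4-15\lambda^2}} .
\label{vstar}
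\end{equation}
Let $\mu_*$ be the value of Eq.~(\ref{mu}) at $v_*$. Since $\mu(k)$ is
continuous and unbounded, every $\mu>\mu_*$ is reached at some $v>v_*$. The
upper end $\mu_c$ of the polarized phase therefore satisfies
$\mu_0<\mu_c\le\mu_*$ at weak coupling. Expanding $\mu_*$, we see that it agrees
with $\mu_0$ up to $O(\lambda^4)$. Hence
\begin{equation}
\mu_c=m\left[1-\frac{5\alpha_s^2}{6\pi^2}+O(\alpha_s^4)\right].
\label{muc}
\end{equation}
The normal state is still linearly stable there, since Eq.~(\ref{spinodal})
fails only at $v\simeq\lambda$. We stress that Eq.~(\ref{muc}) is a property of
the functional (\ref{omega}). At $v\sim\alpha_s$ higher orders are not
suppressed.

\section{Numerical estimates}

The numbers below follow directly from Eqs.~(\ref{mu}), (\ref{star}) and
(\ref{vstar}). ``Normal'' means that $N_F$ is the unique global minimum among
monotone states, and among all states when $\lambda<2m/k$.

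\subsubsection*{Quarks}

Let $m\le50$ MeV, $\mu_B\ge600$ MeV and $\lambda\le1/2$. Eq.~(\ref{mu}) gives
$E\ge\mu/(1+\lambda/2)\ge160$ MeV. Then $v>0.9499$ and $\lambda_*>0.4929$. It
follows that {\em the $u$ and $d$ quarks are normal for all $\mu_B\ge600$ MeV if
$\alpha_s\le1.16$.}

This covers the whole range studied in Ref.~\cite{niegawa}. That work has
$Z_2=1-(2\alpha_s/3\pi)\ln(\mu_B/m_u)>0$ throughout its range, and $m_u<10$ MeV.
Its coupling therefore satisfies $\alpha_s<3\pi/(2\ln60)<1.16$. The transitions
at $\mu_B=641$ and $625$ MeV are absent from the complete $O(\alpha_s)$
potential.

For a general mass we use
\[
\frac{\mu_*-m}E=v^2\left[\frac1{1+r}-\frac{2(2-3v^2t)}{5+3v^2}\right]_{v=v_*},
\]
where $t$ is defined in Eq.~(\ref{t}). If $\lambda\le1/3$, then $v_*^2<0.224$.
The bracket increases with $v$ in this range. At $v^2=0.224$ we have $t<0.707$,
and the bracket is less than $0.532-0.537$. Thus $\mu_*<m$, and {\em for
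$\alpha_s\le\pi/4$ a quark of any mass is normal whenever $\mu_B/3\ge m$.} This
applies in particular to the $s$ quark.

At larger coupling a region above threshold remains undecided. For example,
$\lambda=0.4$ ($\alpha_s\simeq0.94$) gives $\mu_*\simeq1.08\,m$. The bag-model
value $\alpha_s=2.2$ of Ref.~\cite{tatsumi} is beyond the range of
Eq.~(\ref{main}), and only the linear criterion (\ref{spinodal}) applies there.

\subsubsection*{Leptons}

In a neutral system without currents, Eq.~(\ref{omega}) describes leptons with
$\lambda=\alpha/\pi$. Electrons and muons are then normal whenever their
chemical potential is at least their mass. This extends the conclusion of
Ref.~\cite{niegawa} to arbitrary spin configurations and magnetizations.

\section{Summary and Outlook}

We have bounded the $O(\alpha_s)$ effective potential of cold quark matter from
below, at every magnetization and for arbitrary spin directions. Among the
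states specified in Eq.~(\ref{bar}), the normal phase is the global minimum for
$\lambda<\bar\lambda$. This excludes ferromagnetism of $u$ and $d$ quarks at
$\mu_B\ge600$ MeV for $\alpha_s\le1.16$. At weak coupling the bound is sharp,
and it confines the polarized phase to the region below Eq.~(\ref{muc}). We have
also found all Fermi-surface stiffnesses, Eq.~(\ref{spectrum}), and the ring
logarithm for all spin modes, Eq.~(\ref{ring}).

The following problems remain open.
\begin{enumerate}
\item The exact boundary of the normal phase at intermediate coupling. It lies
between the lines (\ref{star}) and (\ref{spinodal}).
\item A global bound that includes screening, and the three-loop diagrams
outside the ring sum. These matter when $\alpha_s$ is of order one.
\item Finite temperature. The rearrangement used here does not conserve the
entropy.
\item Paired and inhomogeneous phases.
\end{enumerate}

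\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A \ Proof of Eq.~(\ref{lemma})}

Assume Eq.~(\ref{star}), so that $\lambda\le1/2$. Put $S=G-\Phi$ and $u=v^2$. By
construction $S(\xi_F)=S'(\xi_F)=0$. From Eq.~(\ref{GX}),
\begin{equation}
pS''=\psi_c(p)\equiv2E_p-\mu-\frac{\lambda m^2}p-cp,
\end{equation}
where $c=3\lambda/2$ for $p>k$ and $c=2\lambda/3$ for $p<k$. In both cases
\[
\frac{d\psi_c}{dp}=2v_p+\lambda\frac{1-v_p^2}{v_p^2}-c>0 .
\]
Indeed, the first term exceeds $c$ if $v_p\ge1/2$, and the second exceeds
$3\lambda$ if $v_p<1/2$.

\subsubsection*{$\xi\ge\xi_F$}

Using $\nu\le k/2$, we have
\[
\psi_{3\lambda/2}(k)\ge E-\lambda\left(2k+\frac{m^2}k\right)
=\frac Ev\,[v-\lambda(1+u)]\ge0,
\]
because $4(1+u)\le5+3u$. Thus $S$ is convex for $\xi\ge\xi_F$, and $S\ge0$
there.

\subsubsection*{$\xi=0$}

Define
\begin{equation}
t=\frac{E\xi_F}{k^3}=\frac{v-r^2\eta}{v^3}
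=\sum_{i\ge0}\frac{2u^i}{(2i+1)(2i+3)} .
\label{t}
\end{equation}
The coefficients are positive and sum to one. Therefore
\begin{equation}
0<t\le\frac23+\frac{2u}{15}+\frac{u^2}5\le\frac{2+u}3\le1 .
\label{tb}
\end{equation}
In particular $7t-6\le u$, and so $t(7t-6)\le u$.

From Eq.~(\ref{Phi}), $S(0)=-f(\xi_F)-\frac43\lambda\xi_F^2$. We insert
\[
-G(\xi_F)=\frac{k^3E}3-\frac{m^2\xi_F}2+\frac43\lambda k^3\nu,\qquad
X(\xi_F)=k^4-\xi_F^2,
\]
and use Eqs.~(\ref{mu}), (\ref{star}) and (\ref{tb}). This gives
\begin{align}
\frac{3S(0)}{k^4}&=\frac1v\left[1-\frac32(1-u)t\right]
-\lambda\left[1+ut(7t-6)\right]\nonumber\\
&\ge\frac{v(8-u+3u^2)}{10}-\frac{4v(1+u^2)}{5+3u}
=\frac{v\,u(1-u)(19-9u)}{10(5+3u)}\ge0 .
\label{end}
\end{align}

\subsubsection*{$0<\xi<\xi_F$}

Since $\psi_c$ is increasing, there is a point $\xi_2\in[0,\xi_F]$ such that $S$
is concave on $[0,\xi_2]$ and convex on $[\xi_2,\xi_F]$. On the convex part
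$S\ge0$, because $S(\xi_F)=S'(\xi_F)=0$. On the concave part $S\ge0$, because it
is nonnegative at both ends. This proves $G\ge\Phi$.

\subsubsection*{The function $G_b$}

The minimum of $K$ at fixed $\xi$ is obtained by filling the region where
$E_p(E_p-\mu)$ is smallest, namely $|E_p-\mu/2|<\tau$ for some $\tau$. If
$\mu\le2m$, this region is a ball and $G_b=G$.

Let $\mu>2m$. The condition $\lambda\le2m/k$ gives $\mu-m\le E$. The ball
$E_p<\mu-m$ thus has a volume $\xi_1\le\xi_F$, and $G_b=G$ for $\xi\ge\xi_1$.
For $\xi<\xi_1$ the region is a shell, whose radii $p_>$ and $p_<$ correspond to
the energies $\mu/2\pm\tau$. Then
\[
G_b'=2\tau^2-\frac{\mu^2}2,\qquad\frac{d\xi}{d\tau}=2(p_>+p_<),\qquad
G_b''=\frac{2\tau}{p_>+p_<}.
\]
Since $p$ is a concave function of $E_p$, the sum $p_>+p_<$ decreases with
$\tau$. So $G_b''$ increases on $(0,\xi_1)$, while $\Phi''$ decreases there. At
$\xi_1$ we have $p_<=0$, and $G_b'$ and $G_b''$ join $G'$ and $G''$
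continuously.

It follows that $(G_b-\Phi)''$ again changes sign at most once on $(0,\xi_F)$,
from negative to positive. Also $G_b(0)=G(0)=0$, so Eq.~(\ref{end}) still
applies. The argument used for $S$ now gives $G_b\ge\Phi$.

\end{document}
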